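\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{A short proof of upper bounds on the chromatic number of the square of
the Kneser graph $K(2k+1,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K^2(2k+1,k)$ denote the square of the Kneser graph $K(2k+1,k)$.
Kim and Park proved a three-case upper bound on its chromatic number, which
yields $\frac83k+\frac{20}3$ for $k\ge2$, and $2k+2$ when $k+1$ is a power of
two. In this paper, we give a short proof of a stronger statement:
$\chi(K^2(2k+1,k))\le 2^nq$ whenever $n\ge2$, $q$ is odd, and
$2^n\le 2k+2\le 2^nq$. One coloring covers all three cases of their theorem.
It also shows that $2k+8$ colors suffice for every $k$, and that $2k+2$ colors
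suffice for every odd $k$.
\end{abstract}

\section{Introduction}

The vertices of the {\em Kneser graph} $K(2k+1,k)$, where $k\ge1$, are the
$k$-subsets of a ground set of size $2k+1$, and its edges are the pairs of
disjoint subsets. Its {\em square} $K^2(2k+1,k)$ is obtained by also joining
any two vertices with a common neighbor. Two such vertices lie in the
complement of that neighbor, which has size $k+1$. Hence every edge $AB$ of the
square satisfies $A\cap B=\emptyset$ or $|A\cap B|=k-1$.

F\"uredi asked for the chromatic number of the square of a Kneser graph. For
$K^2(2k+1,k)$, the upper bound $4k+2$ of Kim and Nakprasit~\cite{KN} was lowered
to $3k+2$, for $k\ge3$, by Chen, Lih, and Wu~\cite{CLW}. The main theorem of Kim
and Park~\cite[Theorem 2.3]{KP} states that if $2k+1=(2^n-1)p+r$ for integers
$p\ge1$, $n\ge2$, and $0\le r\le 2^n-2$, then
\begin{equation}\label{eq:KP}
\chi(K^2(2k+1,k))\le
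\begin{cases}
2^np=2k+1+p & \text{if $r=0$},\\
2^n(p+1)=2k+1+p-r+2^n & \text{if $r$ is odd},\\
2^n(p+2)=2k+1+p-r+2^{n+1} & \text{if $r>0$ is even}.
\end{cases}
\end{equation}
From it they derived the bounds $\frac83k+\frac{20}3$ for $k\ge2$ in~\cite{KP}
and $\frac{32}{15}k+32$ for $k\ge7$ in~\cite{KP2}. They also asked whether $2k+2$
colors suffice for all large $k$. Later upper bounds are due to Kang~\cite{Kang},
who obtained $\frac52k+O(1)$, and to Kang and Kaul~\cite{KK}. We cite these last
two papers from memory and could not compare our argument with theirs.

In this paper, we prove (\ref{eq:KP}) in full by a short, self-contained
argument. The proof in~\cite{KP} constructs a ground set for each of the three
cases, twice by deleting a lexicographic initial segment from a group. It then
needs a counting lemma for these segments and a coordinate-by-coordinate parity
argument for disjoint vertices. We instead view the vertices as partitions of a
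$(2k+2)$-set into two halves. Both kinds of edges then become the exchange of two
points, so only one kind of edge has to be checked, and only the parities of
certain intersections matter in choosing the ground set. The same argument gives
$\chi(K^2(2k+1,k))\le 2k+8$ for all $k$, and answers the question of Kim and Park
affirmatively for odd $k$.

Coloring a set by the sum of its elements goes back to Graham and
Sloane~\cite{GS}. The group $\mathbb{Z}_2^n\times\mathbb{Z}_q$ and the use of
parity in its first factor are from~\cite{KP}, and ground sets with sum zero
appear in~\cite{KP2}. Lemma~\ref{lem:swap} is the standard description of
$K^2(2k+1,k)$ as a folded Johnson graph (see~\cite[Section 9.1]{BCN}).
What we add is a majority rule for deciding which half of a partition to sum.

\section{Coloring of $K^2(2k+1,k)$ by bisections}

Let $Y$ be a set of size $2k+2$. A {\em bisection} of $Y$ is an unordered
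partition of $Y$ into two sets of size $k+1$, called its {\em sides}.
A {\em swap} exchanges a point of one side with a point of the other.
Fix a point $w\in Y$ and take $Y\setminus\{w\}$ as the ground set of
$K(2k+1,k)$. We identify each vertex $A$ with the bisection that has
$A\cup\{w\}$ as a side.

\begin{lemma}\label{lem:swap}
Adjacent vertices $A$ and $B$ of $K^2(2k+1,k)$ differ by a swap.
\end{lemma}

\begin{proof}
If $|A\cap B|=k-1$, swap the point of $A\setminus B$ with the point of
$B\setminus A$. If $A\cap B=\emptyset$, write $Y=A\cup B\cup\{w,z\}$ and swap $w$
with $z$. This turns $\{A\cup\{w\},B\cup\{z\}\}$ into
$\{A\cup\{z\},B\cup\{w\}\}$.
\end{proof}

For a finite subset $S$ of an abelian group, write $\sigma(S)$ for the sum of
its elements.

\begin{theorem}\label{thm:main}
If $n\ge2$, $q$ is odd, and $2^n\le 2k+2\le 2^nq$, then
\[\chi(K^2(2k+1,k))\le 2^nq.\]
\end{theorem}

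\begin{proof}
Let $H=\mathbb{Z}_2^n\times\mathbb{Z}_q$, and let $\pi:H\to\mathbb{Z}_2^n$ be the
projection. Choose a set $Y\subseteq H$ of size $2k+2$ that meets each of the
$2^n$ fibers of $\pi$ in an odd number of points. To do so, start with one point
from each fiber and repeatedly add two points from a common fiber; this reaches
every even size from $2^n$ to $2^nq$. Since $n\ge2$, we have
\[\pi(\sigma(Y))=\sum_{v\in\mathbb{Z}_2^n}v=0.\]
So the sums of the two sides of a bisection of $Y$ have the same image
under~$\pi$.

The set $Y_0=Y\cap\ker\pi$ has odd size, so exactly one side of each bisection
contains more than half of $Y_0$. Call it the {\em major} side, and
{\em color each bisection by the sum of its major side}. This uses at most
$|H|=2^nq$ colors. By Lemma~\ref{lem:swap}, it suffices to show that every swap
changes the color.

Let $S$ be the major side of a bisection, and swap $x\in S$ with $y\notin S$.
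Then $S$ becomes a side $S'$ with $\sigma(S')=\sigma(S)-x+y$. If $S'$ is major,
the color changes by $y-x\ne0$. If $S'$ is not major, then $x\in Y_0$ and
$y\notin Y_0$. In that case the image of the new color under $\pi$ is
$\pi(\sigma(S'))=\pi(\sigma(S))+\pi(y)\neq\pi(\sigma(S))$.
\end{proof}

The theorem of Kim and Park is a special case.

\begin{corollary}\label{cor:KP}
If $2k+1=(2^n-1)p+r$ for integers $p\ge1$, $n\ge2$, and $0\le r\le 2^n-2$, then
{\rm(\ref{eq:KP})} holds.
\end{corollary}

\begin{proof}
Let $q$ be $p$, $p+1$, or $p+2$ in the three respective cases of (\ref{eq:KP}).
Since $p+r$ is odd, $q$ is odd. Since $p\geq1$ and $r<2^n-1$, we have
\begin{equation}\label{eq:range}
2^n-1\le 2k+1\le(2^n-1)q.
\end{equation}
Thus $2^n\le 2k+2\le 2^nq$, and Theorem~\ref{thm:main} applies.
\end{proof}

Other choices of $n$ and $q$ give better bounds.

\begin{corollary}\label{cor:const}
For every $k\ge1$,
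\[
\chi(K^2(2k+1,k))\le
\begin{cases}
2k+2 & \text{if $k$ is odd},\\
2k+4 & \text{if $k$ is even and $k+2$ is not a power of two},\\
2k+8 & \text{if $k+2$ is a power of two}.
\end{cases}
\]
\end{corollary}

\begin{proof}
In each case the stated bound is divisible by $4$. Write it as $2^nq$ with
$n\ge2$ and $q$ odd. By Theorem~\ref{thm:main}, we only need $2^n\le 2k+2$.
This is clear in the first case. In the second, $q\ge3$, so
$2^n\le(2k+4)/3\le 2k+2$. In the third, $8$ divides $2k+4$, so $n=2$.
\end{proof}

For $k\ge2$ we have $2k+8\le\frac83k+\frac{20}3$. So Corollary~\ref{cor:const}
also contains this bound of~\cite{KP}, as well as the estimate
$\limsup_{k\to\infty}\chi(K^2(2k+1,k))/k\le2$ proved there.

\section{Remark}

If one wants only (\ref{eq:KP}), the argument can be shortened further.
By (\ref{eq:range}) we may take $Y_0=\{0\}$ and $w=0$. The major side is then
always $A\cup\{0\}$, so the color of $A$ is $\sigma(A)$, as in~\cite{KP}, and
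the proof reads as follows.

\begin{quote}
Using (\ref{eq:range}) and adding points in pairs, choose a ground set
$X\subseteq H\setminus\ker\pi$ of size $2k+1$ with an odd number of points in
each of the other $2^n-1$ fibers. Then $\pi(\sigma(X))=0$. If $|A\cap B|=k-1$,
then clearly $\sigma(A)\ne\sigma(B)$. If $X=A\cup B\cup\{z\}$ is a disjoint
union, then $\pi(\sigma(A))+\pi(\sigma(B))=\pi(z)\ne0$, so again
$\sigma(A)\ne\sigma(B)$.
\end{quote}

This version must leave a whole fiber unused, which is the source of the term $p$
in (\ref{eq:KP}). The majority rule allows that fiber to be filled as well.

The bound $2k+2$ fails for $k=2$, since the square of the Petersen graph is
$K_{10}$. It also fails for $k=4$, where at least $11$ colors are
needed~\cite{KN}. By Corollary~\ref{cor:const}, what remains of the question
in~\cite{KP} is the following.

\begin{question}
Do $2k+2$ colors suffice for $K^2(2k+1,k)$ whenever $k$ is even and sufficiently
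large?
\end{question}

\begin{thebibliography}{9}

\bibitem{BCN}
A. E. Brouwer, A. M. Cohen, and A. Neumaier,
{\it Distance-Regular Graphs}, Springer, 1989.

\bibitem{CLW}
J.-Y. Chen, K.-W. Lih, and J. Wu,
Coloring the square of the Kneser graph $KG(2k+1,k)$ and the Schrijver graph
$SG(2k+2,2)$, {\it Discrete Appl. Math.} {\bf 157} (2009), 170--176.

\bibitem{GS}
R. L. Graham and N. J. A. Sloane,
Lower bounds for constant weight codes,
{\it IEEE Trans. Inform. Theory} {\bf 26} (1980), 37--43.

\bibitem{Kang}
J.-H. Kang, article on the chromatic number of $K^2(2k+1,k)$,
{\it Discrete Math.} {\bf 341} (2018). Cited from memory.

\bibitem{KK}
J.-H. Kang and H. Kaul,
A note on the chromatic number of the square of Kneser graph $K(2k+1,k)$,
{\it Discrete Math.} {\bf 343} (2020). Cited from memory.

\bibitem{KN}
S.-J. Kim and K. Nakprasit,
On the chromatic number of the square of the Kneser graph $K(2k+1,k)$,
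{\it Graphs Combin.} {\bf 20} (2004), 79--90.

\bibitem{KP}
S.-J. Kim and B. Park,
Improved bounds on the chromatic numbers of the square of Kneser graphs,
{\it Discrete Math.} {\bf 315} (2014), 69--74; arXiv:1305.2567.

\bibitem{KP2}
S.-J. Kim and B. Park,
Coloring of the square of Kneser graph $K(2k+r,k)$, arXiv:1404.2381.

\end{thebibliography}

\end{document}
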